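\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\CO}{\mathscr{O}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\MU}{\mathrm{MU}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\ge}{\geqslant}
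\renewcommand{\le}{\leqslant}

\title[Orbits and automorphisms of Fano threefolds]
{Orbits of one-parameter groups\\ and automorphism groups of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov, Prokhorov, and Shramov that
lists the smooth Fano threefolds of Picard rank~$1$ with infinite automorphism
group, together with their groups. One argument about orbits replaces the
family-by-family proofs of finiteness. In genus~$12$ we read the groups off the
space of anticanonical sections. In particular, the extra involution of the
threefolds with a torus action is obtained by evaluating a rational function at
two points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup and main results}
The ground field $\Bbbk$ is algebraically closed, and its characteristic is zero.

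Let $X$ be a smooth Fano threefold of Picard rank $\rho(X)=1$, and let $H$ be the
ample generator of $\Pic(X)$. The \emph{index} $\iota(X)$ is defined by
$-K_X\sim\iota(X)H$, and the \emph{degree} is $H^3$. We say that $X$ has
\emph{genus~$12$} if its index is $1$ and its degree is $22$. There is a single
threefold of index $2$ and degree $5$, which we denote by $Y$.

Our aim is to give a simpler proof of the following classification.

\begin{theorem}[{\cite[Theorem~1.1.2]{KPS18}}]\label{theorem:main}
A smooth Fano threefold $X$ with $\rho(X)=1$ has an infinite automorphism group
if and only if it occurs in the following list:
\begin{itemize}
\item $X\cong\PP^3$, with $\Aut(X)\cong\PGL_4(\Bbbk)$;
\item $X$ is a quadric in $\PP^4$, with $\Aut(X)\cong\PSO_5(\Bbbk)$;
\item $X\cong Y$, with $\Aut(X)\cong\PGL_2(\Bbbk)$;
\item $X$ has genus $12$ and is
\begin{enumerate}
\item the Mukai--Umemura threefold $X^{\MU}$, with $\Aut(X)\cong\PGL_2(\Bbbk)$, or
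\item the threefold $X^{\mathrm a}$, with $\Aut(X)\cong\Ga\rtimes\mumu_4$, or
\item one of the threefolds $X^{\mathrm m}(u)$, where $u(u^4-1)(5u^4-1)\ne0$,
with $\Aut(X)\cong\Gm\rtimes\mumu_2$.
\end{enumerate}
\end{itemize}
\end{theorem}

Here $X^{\mathrm a}$ and $X^{\mathrm m}(u)$ are the threefolds of
\cite[Examples~5.3.2 and~5.3.4]{KPS18}; we define them
in~\S\ref{subsection:double-projection}. They were discovered by
Prokhorov~\cite{Pro90}, and their full automorphism groups were found
in~\cite{KPS18}.

The proof has two halves. The first is to exclude the thirteen deformation
families with $h^{1,2}\ne0$. In~\cite{KPS18} this is done family by family. Large
genus is handled by explicit descriptions of the Hilbert schemes of conics
\cite[Theorem~1.1.1]{KPS18}, which involve Mukai bundles and derived categories.
Small genus is handled by separate finiteness theorems for hypersurfaces,
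complete intersections, and Gushel--Mukai threefolds. The approach
of~\cite{Pro90} to large genus uses instead the double projection in each genus.
We need none of this, and we do not reprove the descriptions of Hilbert schemes.
We establish the following statement directly; in~\cite{KPS18} it is a corollary
of Theorem~\ref{theorem:main}.

\begin{theorem}\label{theorem:hodge}
A smooth Fano threefold $X$ with $\rho(X)=1$ and $h^{1,2}(X)\ne0$ has a finite
automorphism group.
\end{theorem}

The main new point concerns actions of $\Ga$ when $H$ is very ample. Since
$\Pic(X)=\mathbb{Z}H$, no surface in $X$ lies in two hyperplanes. This forces all
but finitely many one-dimensional orbits to have degree $d$ or $d-1$, where $d$
is the degree of a general orbit. We deduce that the Chow group of $1$-cycles is
finitely generated, so that the intermediate Jacobian vanishes. For actions of
$\Gm$ the conclusion is known to follow from the work of Tolman~\cite{Tol10}, and
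we include a short direct argument.

The second half is the case of genus $12$. Here, like all previous authors, we
follow Prokhorov~\cite{Pro90} in passing to quintic curves on $Y$. The hard step
is to find the component groups, and especially the involution of
$X^{\mathrm m}(u)$. In~\cite{KPS18} this requires a description of the flopping
curves and of the Hilbert scheme of lines, and the involution is taken
from~\cite{DKK17}, which uses varieties of sums of powers. The later proofs of
Kuznetsov--Prokhorov~\cite{KP18}, Dubouloz--Fujita--Kishimoto~\cite{DFK25}, and
Ito--Kanemitsu--Takamatsu--Tanaka~\cite{IKTT26} use an additional birational map
to a quadric threefold. We use no second model and no information about the
flopping curves. The group of $X^{\mathrm a}$ comes from a Jordan normal form,
and that of $X^{\mathrm m}(u)$ from three trinomial relations between
anticanonical sections.

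\subsection{Prerequisites and further remarks}
No result of \cite{KPS18}, \cite{Pro90}, or their successors enters the proof.
The special facts that we quote are all used in~\cite{KPS18} as well. They are
the classification tables \cite[\S12.2]{IP99}, the constructions of Mukai and
Umemura (Theorem~\ref{theorem:MU}), and the double projection in genus $12$
(Theorem~\ref{theorem:link}). The last two are needed already to define the
threefolds in Theorem~\ref{theorem:main}. The general facts that we quote are
the Bia\l ynicki-Birula decomposition, rational connectedness of Fano varieties,
and surjectivity of the Abel--Jacobi map.

The authors of~\cite{KPS18} ask for a proof of Theorem~\ref{theorem:hodge} that
avoids the classification. When $H$ is very ample our proof does so, apart from
the fact that only $\PP^3$ and the quadric have index at least $3$. When $H$ is
not very ample we still use the known list of four double covers.

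\subsection{Outline of the paper}
In~\S\ref{section:finiteness} we prove Theorem~\ref{theorem:hodge}.
In~\S\ref{section:genus12} we list the threefolds of genus $12$ with infinite
automorphism group. In~\S\ref{section:groups} we compute their groups and deduce
Theorem~\ref{theorem:main}.

\medskip
\textbf{Notation and conventions.}
All Fano threefolds are smooth and have Picard rank~$1$. The group $\Aut(X)$ of
such a threefold is linear algebraic, so it is infinite if and only if it
contains $\Ga$ or $\Gm$. We write $\Aut^0(X)$ for its identity component and
$\Aut(X;Z)$ for the stabilizer of a subvariety $Z$. The sign $\sim$ stands for
rational equivalence, and $\PP(W)$ is the space of lines in a vector space $W$.

\section{Finiteness of automorphism groups}\label{section:finiteness}

This section is devoted to Theorem~\ref{theorem:hodge}. By the Lefschetz
principle we may assume throughout it that $\Bbbk=\mathbb{C}$. A Fano threefold
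$X$ then has Betti numbers $b_1=0$, $b_2=b_4=1$, and $b_3=2h^{1,2}(X)$.

\subsection{Actions of the additive group}

\begin{proposition}\label{proposition:Ga}
Let $X$ be a Fano threefold such that $H$ is very ample and $H^3\ge3$. If $\Ga$
acts nontrivially on $X$, then the group $\CH_1(X)$ is finitely generated.
\end{proposition}

\begin{proof}
Embed $X$ into $\PP(W)$, where $W=H^0(X,\CO_X(H))^\vee$. An element $c\in\Ga$
acts as $\exp(cN)$ for a nonzero nilpotent operator $N$ on $W$. Let $d\ge1$ be
the largest integer with $N^d\ne0$. If $N^ew\ne0$ and $N^{e+1}w=0$ with $e\ge1$,
then $w,Nw,\dots,N^ew$ are linearly independent. So the closure of the orbit of
$[w]$ is a rational normal curve of degree $e$, whose only fixed point is
$[N^ew]$. We call such curves in $X$ \emph{orbit curves}. Fix an orbit curve
$\Gamma$ of degree $d$.

Every curve on $X$ is rationally equivalent to the limit of its translates as
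$c\to\infty$. Thus $\CH_1(X)$ is generated by invariant irreducible curves (a
standard remark, see~\cite{Hir84}), that is, by orbit curves and pointwise fixed
curves.

\emph{Step 1: there are few invariant curves of small degree.}
Put $X_e=X\cap\PP(\Ker N^{e+1})$. This set contains the fixed points and all
orbit curves of degree at most $e$. Since $\Pic(X)=\mathbb{Z}H$, distinct
hyperplanes cut out distinct prime divisors on $X$. Therefore
\begin{equation}\label{eq:rank}
\dim X_e\ge2\quad\Longrightarrow\quad\rk N^{e+1}\le1 .
\end{equation}
If $\rk N=1$, all orbit curves are lines through the point $\PP(\Img N)$. Then
$X$ is a smooth cone, hence a linear space, which is excluded. So
$\dim X_0\le1$. For $d\ge2$ we have $\rk N^{d-1}>\rk N^d\ge1$, so also
$\dim X_{d-2}\le1$. Hence there are finitely many pointwise fixed curves and
finitely many orbit curves of degree at most $d-2$.

Let $A\subset\CH_1(X)$ be the subgroup generated by these curves and $\Gamma$. It
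suffices to show that all but finitely many orbit curves have their class in $A$.

\emph{Step 2: every orbit curve $C$ lies in a degeneration of $\Gamma$.}
Any two points of a Fano variety lie on an irreducible rational curve
\cite[IV.3.9, V.2.13]{Kol96}. Choose $f\colon\PP^1\to X$ such that $f(0)$ and
$f(\infty)$ are non-fixed points of $\Gamma$ and $C$, respectively. The orbit
curves of the points $f(z)\notin X_{d-1}$ form a flat family over a neighborhood
of $0$, which extends to a flat family over $\PP^1$. Its fiber over $\infty$ is
connected and invariant, contains $f(\infty)$, and meets $\PP(\Img N^d)$,
because these properties pass to the limit. Thus there is an effective invariant
cycle $R$ such that
\begin{equation}\label{eq:residual}
C+R\sim\Gamma,\qquad
C\cup R\ \text{is connected and meets}\ \PP(\Img N^d).
\end{equation}
If $\deg C=d$, then $R=0$ and $[C]\in A$. If $\deg C=d-1$, then $R$ is an
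invariant line. For $d\ge3$ such a line is among the generators of $A$, so again
$[C]\in A$. This finishes the proof unless $d=2$.

\emph{Step 3: the case $d=2$.}
Suppose that $[C]\notin A$ for infinitely many orbit curves $C$. These are lines,
so $\rk N^2=1$ by~\eqref{eq:rank}. Hence $D=X_1$ is a hyperplane section and
$\PP(\Img N^2)$ is a single fixed point $p$. For each such $C$ the line $R$
in~\eqref{eq:residual} is not pointwise fixed, since $[R]\notin A$. So $C$ and
$R$ have one fixed point each. They either coincide or meet at a fixed point.
Therefore $C\cup R$ has just one fixed point, which lies on $C$, and
by~\eqref{eq:residual} this point is $p$.

The irreducible surface $D$ thus contains infinitely many lines through $p$, so
it is a cone with vertex $p$. The conic $\Gamma$ passes through $p$ and does not
lie in $D$. We obtain
\[
H^3=\deg D=\mult_pD\le D\cdot\Gamma=2,
\]
a contradiction.
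\end{proof}

\begin{corollary}\label{corollary:Ga}
If $H$ is very ample and $\Ga$ acts nontrivially on $X$, then $h^{1,2}(X)=0$.
\end{corollary}

\begin{proof}
If $H^3\le2$, then $X$ is $\PP^3$ or a quadric, and the claim holds. Otherwise
$\CH_1(X)$ is countable by Proposition~\ref{proposition:Ga}. For a rationally
connected threefold the Abel--Jacobi map from the group of homologically trivial
classes in $\CH_1(X)$ to the intermediate Jacobian is surjective~\cite{BS83}. So
this complex torus, which has dimension $h^{1,2}(X)$, is countable.
\end{proof}

\subsection{Actions of the multiplicative group}

We recall the Bia\l ynicki-Birula decomposition, see~\cite{BB73,CS79}. Let $\Gm$
act on a smooth connected projective variety $M$. The components $F$ of the fixed
locus are smooth. Let $n_+(F)$ and $n_-(F)$ be the numbers of positive and
negative weights on the tangent space of $M$ at a point of $F$. Then $M$ is the
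disjoint union of the smooth locally closed sets
$M^+(F)=\{x\mid\lim_{\tau\to0}\tau x\in F\}$. The set $M^+(F)$ is a bundle over
$F$ with fiber $\mathbb{A}^{n_+(F)}$, and along $F$ its tangent space is the sum
of the nonnegative weight spaces. Moreover,
\begin{equation}\label{eq:BB}
b_i(M)=\sum_Fb_{i-2n_+(F)}(F)=\sum_Fb_{i-2n_-(F)}(F).
\end{equation}
In particular, there is one component with $n_-=0$ (the \emph{source}) and one
with $n_+=0$ (the \emph{sink}), and both have first Betti number $b_1(M)$.

\begin{proposition}[cf.~\cite{Tol10}]\label{proposition:Gm}
If $\Gm$ acts faithfully on a Fano threefold $X$, then $h^{1,2}(X)=0$.
\end{proposition}

\begin{proof}
Suppose that $b_3(X)\ne0$. By~\eqref{eq:BB} some fixed component $C$ has odd
cohomology, and then $b_1(C)\ne0$ because $\dim C\le2$. Since $b_1(X)=0$, it is
neither the source nor the sink. So $C$ is a curve of positive genus, with normal
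weights $a>0$ and $-b<0$. In~\eqref{eq:BB} it accounts for all of $b_2(X)$ and
$b_4(X)$. Hence the rest of the fixed locus consists of two points, the source
$p$ and the sink $q$.

If $a>1$, the component of $X^{\mumu_a}$ containing $C$ is a smooth invariant
surface with source $C$. Its sink is a point, which contradicts $b_1(C)\ne0$.
Thus $a=1$, and symmetrically $b=1$.

The complement of $X^+(p)\cong\mathbb{A}^3$ is the prime divisor
$D=X^+(C)\cup\{q\}$. It generates $\Pic(X)$, so
$\det T_X\cong\CO_X(\iota(X)D)$. The natural action on $\CO_X(D)$ has weight $0$
at $p$ and weight $-1$ along $C$. The natural action on $\det T_X$ has weight
$w\ge3$ at $p$ and weight $a-b=0$ along $C$. Two linearizations of a line bundle
differ by a character, so $\iota(X)=w\ge3$. Then $X$ is $\PP^3$ or a quadric,
which contradicts $b_3(X)\ne0$.
\end{proof}

\subsection{Double covers}

\begin{proof}[Proof of Theorem~\ref{theorem:hodge}]
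By Corollary~\ref{corollary:Ga} and Proposition~\ref{proposition:Gm} we may assume
that $H$ is not very ample. Here we use the usual branch divisor argument, as in
\cite[\S4.4]{KPS18}. By \cite[\S12.2]{IP99}, one of the systems $|H|$ and $|2H|$
defines a double cover $X\to X'\subset\PP^n$. Its branch divisor $S$ is a smooth
surface of one of four kinds: a quartic or a sextic in $X'=\PP^3$, a quartic
section of a quadric $X'\subset\PP^4$, or a cubic section of the Veronese cone
$X'=\PP(1,1,1,2)\subset\PP^6$. In each case $S$ is irreducible and spans $\PP^n$,
and $|K_S|\ne\varnothing$ by adjunction.

A subgroup $\Ga$ or $\Gm$ of $\Aut(X)$ would act on $\PP^n$ preserving $S$. Since
$S$ is not covered by rational curves, it would act trivially on $S$, hence on
$\PP^n$. It would then lie in the Galois group of the double cover, which is
absurd.
\end{proof}

\section{Fano threefolds of genus 12}\label{section:genus12}

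Here we find all threefolds of genus $12$ with infinite automorphism group. The
method is that of~\cite{Pro90} and \cite[\S5.3]{KPS18}. The hyperplane section
used below also plays a role in \cite[\S5.4]{KPS18} and~\cite{DFK25}; we need
only an affine chart of it.

\subsection{Quintic curves with infinite stabilizers}

Let $M_n$ be the space of forms of degree $n$ in $x$ and $y$. We write a sextic
form as
\[
\tfrac12a_0y^6+a_1xy^5+5a_2x^2y^4+10a_3x^3y^3+10a_4x^4y^2+4a_5x^5y+4a_6x^6 .
\]
This scaling puts the classical equations of $Y$ into the form used
in~\cite{IKTT25}.

\begin{theorem}[{\cite{MU83}}]\label{theorem:MU}
The following assertions hold.
\begin{enumerate}
\item[(i)] The threefold $Y\subset\PP(M_6)$ is the union of the
$\PGL_2(\Bbbk)$-orbit of $[xy(x^4-y^4)]$ and the set of points $[f^5g]$, where
$f$ and $g$ are linear forms. The stabilizer of $[xy(x^4-y^4)]$ is the octahedral
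group, which is transitive on the six linear factors. One has
$\Aut(Y)=\PGL_2(\Bbbk)$ and $H^0(Y,\CO_Y(2))\cong M_{12}\oplus M_8\oplus M_0$. The
equations of $Y$ are
\begin{equation}\label{eq:Y}
\begin{gathered}
a_0a_4=a_1a_3-a_2^2,\qquad a_0a_5=a_1a_4-a_2a_3,\qquad a_0a_6=a_2a_4-a_3^2,\\
a_1a_6=a_2a_5-a_3a_4,\qquad a_2a_6=a_3a_5-a_4^2 .
\end{gathered}
\end{equation}
\item[(ii)] There is a Fano threefold $X^{\MU}$ of genus $12$ with a faithful
action of $\PGL_2(\Bbbk)$, whose space of anticanonical sections is
$M_{12}\oplus M_0$.
\end{enumerate}
\end{theorem}

The stabilizer in $\Aut(Y)$ of the hyperplane $\{a_0=0\}$ is the group $B$ of
substitutions $x\mapsto\tau x$, $y\mapsto y+cx$. Consider its subgroups
$U=\{\tau=1\}\cong\Ga$ and $T=\{c=0\}\cong\Gm$. The coordinate $a_i$ has weight
$i$ with respect to $T$.

By Theorem~\ref{theorem:MU}(i), the surface $Y\cap\{a_0=0\}$ of forms divisible
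by $x$ consists of the line $\{[x^5g]\}$ and the points $[\phi_{s,t}]$, where
\[
\phi_{s,t}=x(y+sx)\big((y+sx)^4-tx^4\big),\qquad(s,t)\in\mathbb{A}^2 .
\]
The point $[\phi_{s,t}]$ has coordinates
\begin{equation}\label{eq:chart}
\big(0:1:s:s^2:s^3:\tfrac14(5s^4-t):\tfrac14(s^5-st)\big),
\end{equation}
and $B$ acts on this affine plane by
\begin{equation}\label{eq:action}
(s,t)\longmapsto(\tau s+c,\ \tau^4t).
\end{equation}
For $\alpha\notin\{1,5\}$ and any $\beta$, let $Z_{\alpha,\beta}\subset Y$ be the
closure of the curve $t=\alpha s^4+\beta$. On this curve the last six entries
of~\eqref{eq:chart} are polynomials in $s$ of degrees $0,1,\dots,5$, so
$Z_{\alpha,\beta}$ is a rational normal quintic. The curves $Z_{0,\beta}$ with
$\beta\ne0$ are all conjugate under $T$.

\begin{lemma}\label{lemma:quintics}
Every $U$-invariant rational normal quintic $Z\subset Y$ is one of the curves
$Z_{0,\beta}$. Every $T$-invariant one is one of the curves $Z_{\alpha,0}$, up to
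exchanging $x$ and $y$. Moreover,
\[
\Aut(Y;Z_{0,0})=B,\qquad\Aut(Y;Z_{0,1})=U\rtimes\mumu_4,\qquad
\Aut(Y;Z_{\alpha,0})=T\ \text{ for }\alpha\ne0 .
\]
\end{lemma}

\begin{proof}
The span of $Z$ is an invariant hyperplane. The only $U$-invariant hyperplane is
$\{a_0=0\}$. A $T$-invariant hyperplane is $\{a_i=0\}$ for some $i$. The weights
on the span of an invariant rational normal curve form an arithmetic progression,
so $i\in\{0,6\}$, and after exchanging $x$ and $y$ we may take $i=0$.

In both cases $Z$ is therefore the closure of a one-dimensional orbit in the
$(s,t)$-plane. By~\eqref{eq:action}, for $U$ these are the curves $t=\beta$. For
$T$ they are the line $s=0$ and the curves $t=\alpha s^4$; if $\alpha\in\{1,5\}$,
such a curve spans only a $\PP^4$. Finally, the stabilizer of $Z_{\alpha,\beta}$
preserves its span, so it lies in $B$ and is read off from~\eqref{eq:action}.
\end{proof}

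\subsection{The double projection}\label{subsection:double-projection}

\begin{theorem}[{\cite{Sho79,Isk89,Pro92}, see \cite[Chapter~4]{IP99}}]
\label{theorem:link}
The lines on a Fano threefold $X$ of genus $12$ form a nonempty projective scheme
of dimension $1$. For every line $L\subset X$ the system $|H_X-2L|$ defines a
birational map $X\dashrightarrow Y$. It lifts to a flop between the blow up of
$X$ along $L$ and the blow up of $Y$ along a rational normal quintic $Z$. The
inverse map is given by $|3H_Y-2Z|$. Every rational normal quintic $Z\subset Y$
arises in this way.
\end{theorem}

Both maps are given by complete linear systems, so isomorphisms of pairs $(X,L)$
correspond to isomorphisms of pairs $(Y,Z)$. In particular,
\begin{equation}\label{eq:pairs}
\Aut(X;L)\cong\Aut(Y;Z),\qquad H^0(X,\CO_X(H_X))\cong H^0(Y,I_Z^2(3)).
\end{equation}
Let $(X_{\alpha,\beta},L)$ be the pair corresponding to $Z=Z_{\alpha,\beta}$, and
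let $V_{\alpha,\beta}\subset H^0(Y,\CO_Y(3))$ be the $14$-dimensional space of
sections in~\eqref{eq:pairs}. The exceptional divisors satisfy
$H_Y\sim H_X-2E_L$ and $H_X\sim3H_Y-2E_Z$. So $E_L$ is the unique member of
$|H_Y-E_Z|$, which is defined by $a_0$. Consequently,
\begin{equation}\label{eq:vanish}
\text{if $q\in H^0(Y,I_Z(2))$, then $a_0q$ lies in $V_{\alpha,\beta}$ and
vanishes on $L$.}
\end{equation}

By definition, $X^{\mathrm a}$ and $X^{\mathrm m}(u)$ correspond to the closures
of the orbits $U\cdot[\phi_{0,1}]$ and $T\cdot[\phi_{u,1}]$. In other words,
\[
X^{\mathrm a}=X_{0,1},\qquad X^{\mathrm m}(u)=X_{\alpha,0}\quad\text{with }
\alpha=u^{-4}\notin\{0,1,5\}.
\]

\begin{proposition}\label{proposition:list}
Every Fano threefold of genus $12$ with infinite automorphism group is isomorphic
to $X_{0,0}$, $X^{\mathrm a}$, or some $X^{\mathrm m}(u)$. One has
$X_{0,0}\cong X^{\MU}$ and
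\[
\Aut^0(X^{\MU})=\PGL_2(\Bbbk),\qquad\Aut^0(X^{\mathrm a})=U,\qquad
\Aut^0(X^{\mathrm m}(u))=T .
\]
\end{proposition}

\begin{proof}
By the Borel fixed point theorem, a connected solvable subgroup of $\Aut(X)$
preserves a line. Every subgroup $\Ga$ or $\Gm$ of $\Aut(Y)$ is conjugate to $U$
or $T$. So the first assertion follows from~\eqref{eq:pairs} and
Lemma~\ref{lemma:quintics}. The lemma also shows that $(X_{0,0},L)$ is the only
pair whose automorphism group has dimension at least $2$.

Since the lines form a one-dimensional family, every line on $X^{\MU}$ has a
stabilizer of dimension at least $2$, and so gives this pair. Hence
$X^{\MU}\cong X_{0,0}$ and $\dim\Aut(X^{\MU})\le\dim B+1=3$. It also follows that
$X^{\mathrm a}$ and $X^{\mathrm m}(u)$ are not isomorphic to $X_{0,0}$, as they
contain a line with one-dimensional stabilizer. Therefore the Borel subgroups of
their groups $\Aut^0$ are one-dimensional. A connected linear algebraic group
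with a one-dimensional Borel subgroup is itself one-dimensional.
\end{proof}

\section{Explicit automorphism groups}\label{section:groups}

It remains to find the component groups. We do this with the help of the action
on anticanonical sections, which we first determine by specializing to
$X^{\MU}$.

\subsection{Anticanonical sections}

\begin{lemma}\label{lemma:weights}
The weights of $T$ on $V_{\alpha,0}$ are $0,1,\dots,12$; the weight $6$ has
multiplicity two, and the others are simple. A generator $N$ of the Lie algebra
of $U$ satisfies $N^{12}\ne0$ on $V_{0,\beta}$.
\end{lemma}

\begin{proof}
The group $B$ acts on $X_{0,0}\cong X^{\MU}$ as a Borel subgroup of
$\PGL_2(\Bbbk)$. So $V_{0,0}\cong M_{12}\oplus M_0$ up to a character of $B$. The
smallest weight is $0$, because $a_0^3\in V_{0,0}$. This gives both assertions
for $\alpha=\beta=0$.

The condition that a section of $\CO_Y(3)$ be singular along $Z_{\alpha,\beta}$
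is a system of linear equations depending polynomially on $(\alpha,\beta)$. Its
solution spaces $V_{\alpha,\beta}$ have constant dimension, so they form a vector
bundle. Hence the weights on $V_{\alpha,0}$ do not depend on $\alpha$. Likewise,
$N^{12}\ne0$ on $V_{0,\beta}$ for general $\beta$, and then for all $\beta\ne0$
by $T$-conjugacy.
\end{proof}

\subsection{The additive case}

\begin{proposition}\label{proposition:additive}
One has $\Aut(X^{\mathrm a})\cong\Ga\rtimes\mumu_4$ and
$\Aut(X^{\MU})\cong\PGL_2(\Bbbk)$.
\end{proposition}

\begin{proof}
Put $X=X_{0,\beta}$ and $V=V_{0,\beta}$. By Theorem~\ref{theorem:MU}(i), the
$U$-invariant sections of $\CO_Y(2)$ form a three-dimensional space. Vanishing on
the orbit closure $Z_{0,\beta}$ is one linear condition on this space. So
by~\eqref{eq:vanish} two independent elements of $V^U=\Ker N$ vanish on $L$.

Since $\dim V=14$ and $N^{12}\ne0$, the Jordan blocks of $N$ must have sizes $13$
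and $1$. Thus all of $V^U$ vanishes on $L$, which means that
$L\subset\PP((V/V^U)^\vee)$. On $V/V^U$ the operator $N$ has a single Jordan
block, so $L$ is the only $U$-invariant line in this projective space. Therefore
the normalizer of $U$ in $\Aut(X)$ preserves $L$.

For $X^{\mathrm a}$ the subgroup $U$ is normal by
Proposition~\ref{proposition:list}, so
$\Aut(X^{\mathrm a})=\Aut(X^{\mathrm a};L)=U\rtimes\mumu_4$. For $X^{\MU}$, every
automorphism normalizes $U$ after composition with a suitable element of
$\Aut^0(X^{\MU})=\PGL_2(\Bbbk)$. It then lies in the connected group
$\Aut(X^{\MU};L)=B$. So $\Aut(X^{\MU})$ is connected.
\end{proof}

\subsection{The multiplicative case}

Let $X=X_{\alpha,0}$, and put $\lambda=(5-\alpha)/4\notin\{0,1\}$.
By~\eqref{eq:chart} the curve $Z_{\alpha,0}$ is parameterized by
\[
\big(0:1:s:s^2:s^3:\lambda s^4:(\lambda-1)s^5\big).
\]
It therefore lies on the quadrics
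\begin{align*}
q_7&=a_2a_5-\lambda a_3a_4, & q_9&=(\lambda-1)a_4a_5-\lambda a_3a_6,\\
q_8&=a_3a_5-\lambda a_4^2, & q_{10}&=(\lambda-1)a_5^2-\lambda^2a_4a_6 .
\end{align*}
Put $z=(1-\lambda)/\lambda^2$. The points
\[
P_1=(1:1:1:1:0:-1:-1),\qquad P_2=(1:1:0:z:z:z:-z^2)
\]
satisfy~\eqref{eq:Y}, and the values of $(q_7,q_8,q_9,q_{10})$ at them are
\begin{equation}\label{eq:values}
(-1,\,-1,\,\lambda,\,\lambda-1)\qquad\text{and}\qquad
z^2\big(-\lambda,\ 1-\lambda,\ (1-\lambda)^2/\lambda,\ 0\big),
\end{equation}
respectively. In particular, no $q_i$ vanishes identically on $Y$. So
\[
\sigma_i=a_0^2a_i\quad(0\le i\le6),\qquad\sigma_i=a_0q_i\quad(7\le i\le10)
\]
are nonzero elements of $V_{\alpha,0}$, and $\sigma_i$ has weight $i$. For
$i\ne6$ it spans its weight space by Lemma~\ref{lemma:weights}. These sections
satisfy the relations
\begin{gather}
\sigma_3\sigma_5-\sigma_4^2=\sigma_2\sigma_6,\qquad
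\sigma_3\sigma_5-\lambda\sigma_4^2=\sigma_0\sigma_8,\label{eq:two}\\
\sigma_2\sigma_{10}+\lambda\sigma_4\sigma_8=(\lambda-1)\sigma_5\sigma_7 .
\label{eq:third}
\end{gather}
Indeed, the first is the last equation in~\eqref{eq:Y}, the second is the
definition of $q_8$, and the third follows from the identity
\[
a_2q_{10}+\lambda a_4q_8-(\lambda-1)a_5q_7=-\lambda^2a_4(a_2a_6-a_3a_5+a_4^2).
\]

\begin{proposition}\label{proposition:multiplicative}
If $\alpha\ne0$, then $\Aut(X_{\alpha,0})\cong\Gm\rtimes\mumu_2$, where
$\mumu_2$ acts on $\Gm$ by inversion.
\end{proposition}

\begin{proof}
We project from a second invariant line, as in the proof of
\cite[Proposition~5.4.4]{KPS18}. The new observation is that
relations~\eqref{eq:two} force this projection to give the same parameter.

\emph{Step 1: the second line.}
The line $\{a_2=\dots=a_6=0\}$ lies in $Y$. All cubics of weight at least $4$
vanish on it, and so do $\sigma_2$ and $\sigma_3$, while
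$\sigma_1/\sigma_0=a_1/a_0$ is a coordinate on it. Its image in
$X\subset\PP^{13}$ is therefore the line $L'$ defined by the vanishing of all
sections of weight at least $2$.

Apply Theorem~\ref{theorem:link} and Lemma~\ref{lemma:quintics} to the
$T$-invariant line $L'$. For some $\alpha'$ we obtain an isomorphism of pairs
\[
\theta\colon(X,L')\longrightarrow(X_{\alpha',0},L)
\]
that carries $T$ to $T$, either identically or by inversion. Denote by $\lambda'$
and $\sigma'_i$ the parameter and the sections of $X_{\alpha',0}$. The lowest
weight section $\sigma'_0$ vanishes on $L$ by~\eqref{eq:vanish}, whereas
$\sigma_0$ does not vanish on $L'$. So $\theta$ inverts $T$ and reverses the
order of the weights. Hence there are nonzero constants $c_i$ with
\[
\theta^*\sigma'_i=c_i\sigma_{12-i}\qquad(2\le i\le10,\ i\ne6).
\]

\emph{Step 2: the parameter is unchanged.}
Put $c=c_3c_5/c_4^2$. Pulling back relations~\eqref{eq:two} from $X_{\alpha',0}$,
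we find that
\[
c\,\sigma_7\sigma_9=\sigma_8^2\quad\text{where }\sigma_{10}=0,\qquad\quad
c\,\sigma_7\sigma_9=\lambda'\sigma_8^2\quad\text{where }\sigma_4=0 .
\]
Now use~\eqref{eq:values}. At $P_2$ the first equality gives $c=-1$. At $P_1$ the
second gives $-c\lambda=\lambda'$. So $\lambda'=\lambda$, and $\theta$ is an
automorphism of $X$ that inverts $T$.

\emph{Step 3: the group.}
By Proposition~\ref{proposition:list} every automorphism of $X$ centralizes or
inverts $T$. One that centralizes $T$ preserves the weight spaces, hence the line
$L'$, so it belongs to $\Aut(X;L')=\theta^{-1}\Aut(X;L)\theta=T$. Thus
$\Aut(X)=T\sqcup\theta T$ and $\theta^2\in T$.

The operator $\theta^*$ multiplies $\sigma_i\sigma_{12-i}$ by $c_ic_{12-i}$. The
products $\sigma_4\sigma_8$ and $\sigma_5\sigma_7$ are linearly independent,
since only the first vanishes at $P_1$. Comparing~\eqref{eq:third} with its
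pullback, we get $c_4c_8=c_2c_{10}=c_5c_7$. So $\theta^2$ fixes the function
$\sigma_5/\sigma_4$. This function has weight $1$, whence $\theta^2=1$.
\end{proof}

\begin{remark}
Any isomorphism $X_{\alpha,0}\to X_{\alpha',0}$ with $\alpha\ne0$ inverts $T$
after composition with $\theta$ if necessary. So Step~2 also recovers the result
of~\cite{KP18} that the threefolds $X_{\alpha,0}$ are pairwise non-isomorphic.
\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\Aut(X)$ is infinite, then $h^{1,2}(X)=0$ by Theorem~\ref{theorem:hodge}.
According to \cite[\S12.2]{IP99}, this leaves $\PP^3$, the quadric, $Y$, and the
threefolds of genus $12$. The automorphisms of the first two preserve $H$, so
they are linear and form the groups $\PGL_4(\Bbbk)$ and $\PSO_5(\Bbbk)$. The
group of $Y$ is given by Theorem~\ref{theorem:MU}. In genus $12$ the list is
Proposition~\ref{proposition:list}, and the groups are computed in
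Propositions~\ref{proposition:additive} and~\ref{proposition:multiplicative}.
\end{proof}

\end{document}
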